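\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MCP}{{\rm MCP}}
\newcommand{\Geo}{{\rm Geo}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\geo}{geo}

\title{\large\bf A direct proof of the sharp Poincar\'e inequality\\ under Measure Contraction Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
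We give a short proof of the sharp Poincar\'e inequality of Han and Milman for subsets of essentially non-branching $\MCP(K,N)$ spaces. The proof starts from the definition of $\MCP(K,N)$ and uses no localization theorem, no disintegration of measure and no differential equation. Contraction along transport rays defines a semigroup of positive contractions of $L^1$, and the inequality follows by applying this semigroup to one explicit non-negative function. The model density enters only through an odd reflection.
\end{abstract}

\section{Introduction}

A basic question in comparison geometry is how small the Poincar\'e constant of a space can be under given bounds on curvature, dimension and diameter. The answer is usually the Poincar\'e constant of a model density $h$ on an interval, namely
\[
\lambda[h] := \inf\left\{ \frac{\int |v'|^2 h\,dr}{\int v^2 h\,dr} \;:\; v \text{ Lipschitz},\ \int v\,h\,dr=0,\ \int v^2h\,dr>0 \right\}.
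\]
This is the case for convex Euclidean domains, by Payne and Weinberger \cite{PW}, and for weighted manifolds under the Curvature-Dimension condition, by Bakry and Qian \cite{BQ}. The localization technique, developed for manifolds by Klartag \cite{Kl} and for metric measure spaces by Cavalletti and Mondino \cite{CM-iso}, explains this by disintegrating the measure into one-dimensional measures which inherit the curvature bound.

The Measure Contraction Property $\MCP(K,N)$ of Ohta \cite{Oh} and Sturm \cite{St} is a weaker curvature condition, which holds for instance on the Heisenberg group \cite{Ju}. Cavalletti and Santarcangelo \cite{CS} found the isoperimetric model densities for this condition, and Han and Milman \cite{HM} showed that the symmetric one is extremal for the Poincar\'e inequality. Their proof combines localization on $\MCP(K,N)$ spaces \cite{BC,CMi,CM-Lap} with a Sturm--Liouville comparison principle and a smoothing argument. The later works \cite{Han,Mi} also rely on localization.

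\medskip

In this work we prove the theorem of Han and Milman without these tools. To state it, fix $K\in\R$ and $N\in(1,\infty)$, put $\kappa:=K/(N-1)$, and let
\[
s_\kappa(r):=\begin{cases}
\sin(\sqrt\kappa\, r)/\sqrt\kappa & \text{if } \kappa>0,\\
r & \text{if } \kappa=0,\\
\sinh(\sqrt{-\kappa}\,r)/\sqrt{-\kappa} & \text{if } \kappa<0,
\end{cases}
\qquad
D_{K,N}:=\begin{cases}\pi/\sqrt\kappa & \text{if } K>0,\\ +\infty & \text{if } K\le 0.\end{cases}
\]
Write $w:=s_\kappa^{N-1}$. For finite $L\in(0,D_{K,N}]$, the model density on $[0,L]$ is
\[
h_{K,N,L}(r):=w\big(\max(r,L-r)\big).
\]
The geodesic hull $\geo(\Omega)$ is the union of all geodesics with both endpoints in $\Omega$, and $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/\d(x,y)$, taken to be $0$ at isolated points.

\begin{theorem}[Han--Milman]\label{thm:main}
Let $(X,\d,\mm)$ be an essentially non-branching $\MCP(K,N)$ space, where $K\in\R$ and $N\in(1,\infty)$. Let $D\in(0,\infty)$, and let $\Omega\subset\supp(\mm)$ be closed with $\diam(\Omega)\le D$. Set
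\[
\lambda:=\begin{cases}
\lambda[h_{K,N,D}] & \text{if } K\le 0,\\
\inf_{L\in(0,\min(D,D_{K,N})]}\lambda[h_{K,N,L}] & \text{if } K>0.
\end{cases}
\]
Then every locally Lipschitz $f:X\to\R$ satisfies
\[
\int_\Omega f\,\mm=0\quad\Rightarrow\quad \lambda\int_\Omega f^2\,\mm\le\int_{\geo(\Omega)}|\nabla f|^2\,\mm .
\]
\end{theorem}

The constant cannot be improved, since the models are themselves $\MCP(K,N)$ spaces (Remark \ref{rem:sharp}).

\medskip

The idea of the proof is as follows. As in \cite{Kl}, consider the rays of the $L^1$ optimal transport between the negative and positive parts of $f1_\Omega$. Subtracting from $f$ its value at the midpoint of each ray gives a function $F$ whose $L^2(\Omega)$ norm is at least that of $f$. By symmetry, it is then enough to show that $\int\phi\,\mm\ge0$, where $\phi$ equals $|\nabla f|^2-\lambda F^2$ on the second halves of the rays and $0$ elsewhere.

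Shrink every ray towards its initial point by a factor $t$. Composition with this map, weighted by the $\MCP$ distortion coefficient, is a positive contraction $P_t$ of $L^1$, and $P_tP_s=P_{ts}$. The definition of $\lambda$, tested on an odd function, gives the \emph{pointwise} inequality
\[
\Psi:=\int_0^1P_s\phi\,\frac{ds}{s}\ge0 .
\]
Hence $\Psi-P_t\Psi=\int_t^1P_s\phi\,\frac{ds}s$ has non-negative integral, and it remains to let $t\to1$.

\medskip

Section \ref{sec:prelim} contains the definitions and the standard facts that we quote. In Section \ref{sec:contr} we construct the rays and prove the contraction inequality along them. Section \ref{sec:1D} treats the model density, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. In Section \ref{sec:compare} we compare with earlier proofs and record the origin of the ideas used.

\section{Preliminaries on Metric Measure Spaces}\label{sec:prelim}

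Throughout, $(X,\d)$ is complete and separable and $\mm$ is a locally finite Borel measure. We write $\Geo(X)$ for the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$ with the uniform distance, $|\gamma|:=\d(\gamma_0,\gamma_1)$, and $e_t(\gamma):=\gamma_t$. A probability measure $\Pi$ on $\Geo(X)$ is an \emph{optimal dynamical plan} if $(e_0,e_1)_\sharp\Pi$ is an optimal coupling of its marginals for the cost $\d^2$.

We use three textbook facts from optimal transport \cite[Chapters 1, 5 and 7]{Vi}.
\begin{itemize}
\item \emph{Gluing.} If two probability measures on $\Geo(X)$ have the same image under $e_t$, they are the laws of two random geodesics which almost surely meet at time $t$.
\item \emph{Restriction.} An optimal dynamical plan remains optimal when its geodesics are restricted to $[0,t]$ and reparametrized.
\item \emph{Kantorovich--Rubinstein duality.} Two compactly supported measures of equal finite mass admit a coupling $\pi$ and a $1$-Lipschitz $u:X\to\R$ such that $u(y)-u(x)=\d(x,y)$ for $\pi$-a.e.\ $(x,y)$.
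\end{itemize}

\subsection{Essentially Non-Branching Spaces}

A set of geodesics is \emph{non-branching} if no two distinct members agree on an interval $[0,t]$ with $t>0$. The space is \emph{essentially non-branching} \cite{RS} if every optimal dynamical plan between absolutely continuous measures with finite second moments gives full measure to some non-branching Borel set.

\subsection{$\MCP(K,N)$}

For $t\in(0,1)$, define the distortion coefficient (usually written $\tau_{K,N}^{(t)}(r)^N$) by
\[
\beta_t(r):=t\,\frac{w(tr)}{w(r)},\qquad 0<r<D_{K,N},
\]
with $\beta_t(0):=t^N$ and $\beta_t(r):=+\infty$ for $r\ge D_{K,N}$. We use the convention $0\cdot\infty=0$. The function $\beta_t:[0,\infty)\to(0,\infty]$ is continuous, and
\begin{equation}\label{eq:cocycle}
\beta_t(r)\,\beta_s(tr)=\beta_{ts}(r).
\end{equation}
Since $r\coth r$ increases on $(0,\infty)$ and $r\cot r$ decreases on $(0,\pi)$, the function $\beta_t$ is non-increasing if $K\le0$ and non-decreasing if $K\ge0$. In particular, $\inf_{[0,C]}\beta_t\to1$ as $t\to1$, for every $C<\infty$.

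\begin{definition}
A \emph{contraction} of a bounded Borel set $A$ is a measure $\Pi$ on $\Geo(X)$ such that $(e_0)_\sharp\Pi=\mm|_A$ and
\begin{equation}\label{eq:MCP}
(e_{1-t})_\sharp\big(\beta_t(|\gamma|)\,\Pi(d\gamma)\big)\le\mm\qquad\forall t\in(0,1).
\end{equation}
The space satisfies $\MCP(K,N)$ if, for every $o\in\supp(\mm)$, every bounded Borel set of finite measure has a contraction concentrated on geodesics ending at $o$.
\end{definition}

This is the definition used in \cite{HM}, multiplied through by $\mm(A)$ and required only for bounded sets. It is a basic fact \cite{Oh,St,CMi} that $\supp(\mm)$ is then proper and geodesic, with diameter at most $D_{K,N}$.

By \eqref{eq:MCP}, a contraction satisfies $(e_t)_\sharp\Pi\ll\mm$ for all $t\in[0,1)$, so almost all of its geodesics lie in $\supp(\mm)$. Replacing $X$ by $\supp(\mm)$ therefore preserves the hypotheses of Theorem \ref{thm:main}, and it can only decrease $\geo(\Omega)$ and $|\nabla f|$. From now on, $X=\supp(\mm)$ is an essentially non-branching $\MCP(K,N)$ space. In particular, bounded sets have finite measure and $\Omega$ is compact.

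\section{Contraction Principle}\label{sec:contr}

\subsection{Contracting to a closed set}

Let $S\subset X$ be closed and non-empty. We call $\gamma$ a \emph{shortest geodesic to $S$} if $\gamma_1\in S$ and $|\gamma|=\d(\gamma_0,S)$. In that case $\d(\gamma_t,S)=(1-t)|\gamma|$ for all $t$.

\begin{lemma}\label{lem:set}
Every bounded Borel set $A$ has a contraction concentrated on shortest geodesics to $S$.
\end{lemma}

\begin{proof}
Intersecting $S$ with a large closed ball, we may assume that it is compact. Let $o_1,\dots,o_k$ be an $\eps$-net in $S$. Each function $\d(\cdot,o_i)-\d(\cdot,o_j)$ has at most countably many level sets of positive measure. We can thus choose $\alpha_1,\dots,\alpha_k\in[0,\eps]$ so that the disjoint open sets
\[
V_i:=\{x:\ \d(x,o_i)+\alpha_i<\d(x,o_j)+\alpha_j\ \ \forall j\ne i\}
\]
cover almost all of $X$. By the triangle inequality, a geodesic from a point of $V_i$ to $o_i$ stays in $V_i$. So a contraction of $A\cap V_i$ to $o_i$ satisfies \eqref{eq:MCP} with $\mm|_{V_i}$ on the right. The sum $\Pi_\eps$ of these measures is therefore a contraction of $A$, and its geodesics satisfy $\gamma_1\in S$ and $|\gamma|\le\d(\gamma_0,S)+2\eps$.

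The geodesics from $\overline A$ to $S$ form a compact set, so $\Pi_\eps$ converges weakly along some sequence $\eps\to0$. The limit has initial marginal $\mm|_A$ and is concentrated on shortest geodesics to $S$. It satisfies \eqref{eq:MCP}, because $\gamma\mapsto\beta_t(|\gamma|)\varphi(\gamma_{1-t})$ is lower semi-continuous for every continuous $\varphi\ge0$.
\end{proof}

The next lemma is the only place where essential non-branching is used.

\begin{lemma}\label{lem:unique}
Almost every $x\in X$ has a unique nearest point in $S$.
\end{lemma}

\begin{proof}
Suppose not. Any two points can be separated by disjoint closed balls from a fixed countable family. Hence there are disjoint compact sets $S_1,S_2\subset S$ and a compact set $A$ with $\mm(A)>0$ on which $\d(\cdot,S_1)=\d(\cdot,S_2)=\d(\cdot,S)$. Let $\Pi^i$ be the contraction of $A$ to $S_i$ given by Lemma \ref{lem:set}. Both are concentrated on shortest geodesics to $S$, of length at most $C:=\max_A\d(\cdot,S)$.

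The measures $\nu_i:=(e_t)_\sharp\Pi^i$ have mass $\mm(A)$ and are concentrated on the closed $tC$-neighbourhood $A^{tC}$ of $A$. If they are mutually singular, \eqref{eq:MCP} gives
\[
2\,\mm(A)\inf_{[0,C]}\beta_{1-t}\le\mm(A^{tC}),
\]
which is false for small $t>0$. Fix such a $t$, so that $\nu:=\nu_1\wedge\nu_2\ne0$. Multiply $\Pi^i$ by $\frac{d\nu}{d\nu_i}(\gamma_t)$, normalize, and glue. We obtain random shortest geodesics $\gamma^1,\gamma^2$ to $S$, with $\gamma^i_1\in S_i$ and $\gamma^1_t=\gamma^2_t$, whose positions at each time in $[0,1)$ have absolutely continuous laws.

Both geodesics have length $\d(\gamma^1_t,S)/(1-t)$. Let $\eta$ follow $\gamma^1$ up to time $t$ and $\gamma^2$ afterwards. This curve has constant speed $\d(\eta_0,S)$ and ends in $S$, so it is also a shortest geodesic to $S$. The average of the laws of $\gamma^1$ and $\eta$ is an optimal dynamical plan, since it sends every point to a nearest point of $S$.

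Restrict this plan to $[0,t']$, where $t'\in(t,1)$ satisfies $2(1-t')C<\d(S_1,S_2)$. The result is an optimal dynamical plan between absolutely continuous measures. Any Borel set of full measure for it almost surely contains the restrictions of both $\gamma^1$ and $\eta$. These agree up to time $t$ and differ at time $t'$, contradicting essential non-branching.
\end{proof}

\subsection{Contracting along transport rays}

\begin{proposition}\label{prop:rays}
Let $g$ be a bounded Borel function which vanishes outside a compact set $\Omega$ and satisfies $\int g\,\mm=0$. There exist a Borel set $T\subset\geo(\Omega)$ and Borel maps $Q:T\to\Geo(X)$ and $\theta:T\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item The geodesic $Q(x)$ has endpoints in $\Omega$ and length $\ell(x)>0$, and $x=Q(x)_{\theta(x)}$. If $y\in T$ lies on $Q(x)$, then $Q(y)=Q(x)$.
\item $g=0$ a.e.\ outside $T$, and $\int_Tg\cdot(\psi\circ Q)\,\mm=0$ for every bounded Borel function $\psi$.
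\item Put $x_t:=Q(x)_{t\theta(x)}$. For all $t\in(0,1)$ and all Borel $\varphi:X\to[0,\infty]$,
\[
\int_T\beta_t\big(\theta(x)\ell(x)\big)\,\varphi(x_t)\,\mm(dx)\le\int_T\varphi\,\mm .
\]
\end{enumerate}
These properties persist when every $Q(x)$ is reversed and $\theta$ is replaced by $1-\theta$.
\end{proposition}

\begin{proof}
Let $\pi$ and $u$ be given by Kantorovich--Rubinstein duality for $g_-\mm$ and $g_+\mm$. By Lemma \ref{lem:unique}, there is a Borel set $X_0$ of full measure whose points have a unique nearest point in each non-empty level set $\{u=c\}$ with $c\in\mathbb Q$. Consider the closed sets
\[
R(x):=\{y\in X:\ |u(y)-u(x)|=\d(x,y)\}.
\]
Every geodesic from $x$ to a point of $R(x)$ stays in $R(x)$, and $u$ is affine along it.

We claim that for $x\in X_0$, the function $u$ maps $R(x)$ isometrically onto an interval. First, $u$ is injective on $R(x)$. Indeed, if two points of $R(x)$ had the same value of $u$, we could move them slightly along geodesics towards $x$ to make this value a rational number $c$. They would then be two nearest points to $x$ in $\{u=c\}$. Now let $y,z\in R(x)$. If $u(x)$ lies between $u(y)$ and $u(z)$, then $\d(y,z)\le\d(y,x)+\d(x,z)=|u(y)-u(z)|$. Otherwise, by injectivity, a geodesic from $x$ to the farther of the two points passes through the nearer one. In both cases $\d(y,z)=|u(y)-u(z)|$. As $R(x)$ is connected, the claim follows. It implies that $R(x)\subset R(y)$ for $y\in R(x)$, and so by symmetry
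\begin{equation}\label{eq:class}
x,y\in X_0,\ \ y\in R(x)\quad\Rightarrow\quad R(y)=R(x).
\end{equation}

\emph{Proof of (i).} Let $\Gamma$ be the compact set of geodesics with endpoints in $\Omega$ and $u(\gamma_1)-u(\gamma_0)=|\gamma|$. Let $T$ be the set of points of $X_0$ which lie on a non-constant member of $\Gamma$. For $x\in T$, all members of $\Gamma$ through $x$ lie in $R(x)$. So there is a unique longest one, $Q(x)$: it is the segment of $R(x)$ from the minimum point to the maximum point of $u$ on $R(x)\cap\Omega$. By \eqref{eq:class},
\begin{equation}\label{eq:sameray}
x\in T,\ \ y\in X_0\text{ lies on }Q(x)\quad\Rightarrow\quad y\in T,\ \ Q(y)=Q(x).
\end{equation}
To check measurability, for closed $E\subset\Gamma$ let $\ell_E(x)$ be the maximal length of a member of $E$ through $x$, or $0$ if there is none. By compactness, $\ell_E$ is upper semi-continuous. Hence $T=X_0\cap\{\ell_\Gamma>0\}$ and $Q^{-1}(E)=T\cap\{\ell_E=\ell_\Gamma\}$ are Borel, and so is $\theta(x):=\d(Q(x)_0,x)/\ell(x)$.

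\smallskip
\emph{Proof of (ii).} For $\pi$-a.e.\ $(x,y)$, both points belong to $X_0\cap\Omega$, they satisfy $u(y)-u(x)=\d(x,y)$, and they are distinct because $g(x)<0<g(y)$. Thus $x,y\in T$, and $Q(x)=Q(y)$ by \eqref{eq:class}. So $g_-\mm$ and $g_+\mm$ are concentrated on $T$ and have the same image under $Q$.

\smallskip
\emph{Proof of (iii).} Let $a(x)<b(x)$ be the values of $u$ at the endpoints of $Q(x)$, and let $x[r]$ be the point of $Q(x)$ where $u=r$. Then $\theta\ell=u-a$ and $x_t=x[a+t(u-a)]$, where $a$ and $u$ are evaluated at $x$. We approximate $a$ by the rational levels $c_n:=\lceil na\rceil/n$.

Fix $n$ and $c\in\frac1n\mathbb Z$, and let $A:=\{x\in T:\ c_n(x)=c\le b(x)\}$. For $x\in A$, a shortest geodesic from $x$ to $\{u=c\}$ has length $|u(x)-c|$. It therefore lies in $R(x)$, and is the piece of $Q(x)$ from $x$ to $x[c]$. Lemma \ref{lem:set} now gives
\[
\int_A\beta_t(|u-c|)\,\varphi\big(x[c+t(u-c)]\big)\,\mm(dx)\le\int_X\varphi\,\mm .
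\]
Membership of $x$ in $A$ depends only on $Q(x)$. So by \eqref{eq:sameray}, the left side involves only the values of $\varphi$ on $A\cup(X\setminus X_0)$, and we may replace $\int_X$ by $\int_A$. Summing over $c$,
\[
\int_{T\cap\{c_n\le b\}}\beta_t(|u-c_n|)\,\varphi\big(x[c_n+t(u-c_n)]\big)\,\mm(dx)\le\int_T\varphi\,\mm .
\]
As $n\to\infty$, Fatou's lemma yields (iii) for bounded continuous $\varphi\ge0$. This is an inequality between two finite Borel measures, so it holds for all Borel $\varphi\ge0$.

Finally, replacing $(g,u)$ by $(-g,-u)$ leaves $X_0$ and $T$ unchanged and reverses every $Q(x)$.
\end{proof}

\section{One dimensional model}\label{sec:1D}

We need only one property of the model density.

\begin{lemma}\label{lem:odd}
Let $L\in(0,D_{K,N}]$ be finite, let $\rho\in[L/2,L]$, and let $v$ be Lipschitz on $[L/2,\rho]$ with $v(L/2)=0$. Then
\[
\lambda[h_{K,N,L}]\int_{L/2}^\rho v^2\,w\,dr\le\int_{L/2}^\rho|v'|^2\,w\,dr .
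\]
\end{lemma}

\begin{proof}
Extend $v$ by the constant $v(\rho)$ to the right of $\rho$, and then to a function which is odd about $L/2$. The density $h_{K,N,L}$ is even about $L/2$ and equals $w$ on $[L/2,L]$. So the extension has mean zero, and the definition of $\lambda[h_{K,N,L}]$ gives
\[
\lambda[h_{K,N,L}]\int_{L/2}^Lv^2\,w\,dr\le\int_{L/2}^L|v'|^2\,w\,dr=\int_{L/2}^\rho|v'|^2\,w\,dr .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
To see that Theorem \ref{thm:main} is sharp, we check that $[0,L]$ with the density $h=h_{K,N,L}$ satisfies $\MCP(K,N)$. After the change of variables $r\mapsto o+t(r-o)$, condition \eqref{eq:MCP} says that $h(r)/w(|r-o|)$ does not increase as $r$ moves away from $o$. By symmetry we may take $r>o$, and then for $r\neq L/2$,
\[
(\log h)'(r)\le(\log w)'(r)\le(\log w)'(r-o).
\]
The second inequality holds since $\log w$ is concave. The first is an equality for $r>L/2$, and for $r<L/2$ it follows from
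\[
(\log w)'(r)+(\log w)'(L-r)=\frac{(N-1)\,s_\kappa(L)}{s_\kappa(r)\,s_\kappa(L-r)}\ge0 .
\]
\end{remark}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:rays} to $g=f1_\Omega$. For $x\in T$, put
\[
M(x):=f\big(Q(x)_{1/2}\big),\qquad F(x):=f(x)-M(x).
\]
By (ii), $f=0$ a.e.\ on $\Omega\setminus T$ and $\int_{T\cap\Omega}fM\,\mm=0$. Hence
\begin{equation}\label{eq:orth}
\int_\Omega f^2\,\mm\le\int_{T\cap\Omega}(f-M)^2\,\mm\le\int_TF^2\,\mm .
\end{equation}
We will prove that on $T_+:=\{x\in T:\theta(x)>1/2\}$,
\begin{equation}\label{eq:half}
\lambda\int_{T_+}F^2\,\mm\le\int_{T_+}|\nabla f|^2\,\mm .
\end{equation}
Reversing the geodesics gives the same inequality on $\{\theta<1/2\}$, while $F=0$ on $\{\theta=1/2\}$. Since $T\subset\geo(\Omega)$, the theorem then follows from \eqref{eq:orth}.

\smallskip
\emph{The semigroup.} Put $L(x):=D$ if $K\le0$, and $L(x):=\ell(x)$ if $K>0$. In both cases $\ell(x)\le L(x)$ and $\lambda\le\lambda[h_{K,N,L(x)}]$. Let $\rho:=\theta L$. For a function $\varphi$ on $T$, extended by zero to $X$, define
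\[
P_t\varphi(x):=\beta_t(\rho(x))\,\varphi(x_t),\qquad x\in T,\ \ t\in(0,1).
\]
We have $\beta_t(\rho)\le\beta_t(\theta\ell)$, because $\beta_t$ is non-increasing when $K\le0$ and $\rho=\theta\ell$ when $K>0$. So by (iii),
\begin{equation}\label{eq:contr}
\int_TP_t\varphi\,\mm\le\int_T\varphi\,\mm\qquad\text{for all }\varphi\ge0 ,
\end{equation}
and $P_t$ is a positive contraction of $L^1(T,\mm)$. Applying (iii) to the functions $1$ and $1_{X\setminus T}$ shows that $\rho<D_{K,N}$ a.e., and that for each $t$ we have $x_t\in T$ for a.e.\ $x\in T$. Whenever $x_t\in T$, property (i) gives $Q(x_t)=Q(x)$ and $\theta(x_t)=t\theta(x)$, and so by \eqref{eq:cocycle},
\begin{equation}\label{eq:semi}
P_tP_s\varphi(x)=P_{ts}\varphi(x)\qquad\forall s\in(0,1).
\end{equation}

\smallskip
\emph{The test function.} Let
\[
\phi:=1_{T_+}\big(|\nabla f|^2-\lambda F^2\big),\qquad\Psi:=\int_0^1P_s\phi\,\frac{ds}s .
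\]
The function $\phi$ is bounded and Borel, and $P_s\phi=0$ for $s\le1/2$. By \eqref{eq:contr}, $P_s\phi(x)$ is therefore integrable with respect to $\mm(dx)\,ds/s$, and $\Psi\in L^1(T,\mm)$.

We claim that $\Psi\ge0$ a.e. Outside $T_+$ we have $\Psi=0$. By Fubini's theorem, a.e.\ $x\in T_+$ satisfies $\rho(x)<D_{K,N}$ and $x_s\in T$ for a.e.\ $s$. Fix such an $x$, write $L=L(x)$ and $\rho=\rho(x)$, and set
\[
\sigma(r):=Q(x)_{r/L},\qquad v(r):=f(\sigma(r))-f(\sigma(L/2)),\qquad r\in[0,L].
\]
Then $x_s=\sigma(s\rho)$, and the substitution $r=s\rho$ gives
\[
\Psi(x)=\frac1{\rho\,w(\rho)}\int_{L/2}^\rho\Big(|\nabla f|^2(\sigma(r))-\lambda\,v(r)^2\Big)\,w(r)\,dr .
\]
The curve $\sigma$ has speed $\ell(x)/L\le1$, so $|v'|\le|\nabla f|\circ\sigma$ a.e. Hence $\Psi(x)\ge0$ by Lemma \ref{lem:odd}.

\smallskip
\emph{Conclusion.} By \eqref{eq:semi}, $P_t\Psi=\int_0^tP_s\phi\,\frac{ds}s$ a.e. Applying \eqref{eq:contr} to $\Psi$, we get for every $t\in(0,1)$
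\[
0\le\int_T(\Psi-P_t\Psi)\,\mm=\int_t^1\left(\int_TP_s\phi\,\mm\right)\frac{ds}s .
\]
Thus $\int_TP_s\phi\,\mm\ge0$ along some sequence $s\to1$. For these $s$, using \eqref{eq:contr} once more,
\[
\lambda\int_TP_s\big(1_{T_+}F^2\big)\,\mm\le\int_TP_s\big(1_{T_+}|\nabla f|^2\big)\,\mm\le\int_{T_+}|\nabla f|^2\,\mm .
\]
For a.e.\ $x\in T_+$, the integrand on the left eventually equals $\beta_s(\rho(x))\,(f(x_s)-M(x))^2$, which tends to $F(x)^2$. Fatou's lemma gives \eqref{eq:half}.
\end{proof}

\section{Comparison with prior results}\label{sec:compare}

The proof in \cite{HM} first invokes the localization theorem, obtained by combining \cite{CM-Lap} and \cite{CM-iso}, which in turn build on \cite{BC,Ca,CM-maps,CMi}. That theorem provides conditional measures on the rays, shows that they have densities, and shows that these densities satisfy $\MCP(K,N)$. The Poincar\'e constants of the densities are then compared with that of the model by Sturm--Liouville theory. This requires mollifying the densities, shrinking their supports, and passing to two limits. None of these steps occurs above.

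What we keep from localization is its geometric part. The use of $L^1$ transport to balance a function along rays is due to Klartag \cite{Kl}, and parts (i) and (ii) of Proposition \ref{prop:rays} are versions of results in \cite{BC,Ca,CM-iso}. Stretching a ray to length $D$ when $K\le0$ is the scaling by which \cite{HM} prove monotonicity in the diameter.

Lemmas \ref{lem:set} and \ref{lem:unique} are known consequences of the theory of optimal maps of Cavalletti and Mondino \cite{CM-maps}; see also \cite{Ke} and \cite[Proposition 9.1]{CMi}. Their proofs above adapt familiar devices: approximation by finitely many targets \cite{FJ}, the overlap of two contractions at small times \cite{Gi,CH}, and the recombination of geodesics \cite{RS,CM-maps}. They are short because only nearest-point projections are needed.

\medskip

Cutting a geodesic at its midpoint and controlling each half from the opposite end goes back to the segment inequality of Cheeger and Colding \cite{CC}. Von Renesse \cite{vR} used it to obtain an $L^1$-Poincar\'e inequality under $\MCP(K,N)$. Differentiating a contraction inequality at the identity is the usual route to Laplacian comparison \cite{Gi2}, and the passage from $\Psi\ge0$ to $\int\phi\,\mm\ge0$ is in the spirit of Hopf's maximal ergodic lemma. We are not aware of an earlier use of this argument in place of localization.

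\medskip

A reader who prefers to quote the localization theorem can still replace the Sturm--Liouville comparison and the smoothing by Lemma \ref{lem:odd}. If $h$ is an $\MCP(K,N)$ density on $[0,L]$, then $h/w$ is non-increasing, so on $[L/2,L]$ the density $h$ is a superposition of the weights $w1_{[L/2,\rho]}$. Integrating the lemma over $\rho$, and treating $[0,L/2]$ symmetrically, gives
\[
\lambda[h_{K,N,L}]\int_0^L\big(v-v(L/2)\big)^2h\,dr\le\int_0^L|v'|^2h\,dr
\]
for all Lipschitz $v$. This is a variant of the comparison principle of Roustant, Barthe and Iooss \cite{RBI} for unimodal perturbations of an even measure.

\medskip

Lastly, Han \cite{Han} obtained the sharp $p$-Poincar\'e inequality for $p\in(1,\infty)$ from localization and a Pr\"ufer transformation. The proof above covers this case too. Define the model constant by the quotient $\int|v'|^ph\big/\int|v|^ph$ under the constraint $\int|v|^{p-2}v\,h=0$, which odd functions satisfy. Assume that $g:=|f|^{p-2}f\,1_\Omega$ has integral zero, and apply Proposition \ref{prop:rays} to it. The analogue of \eqref{eq:orth} follows from the convexity inequality $|f-M|^p\ge|f|^p-p\,gM$ on $T\cap\Omega$, and the rest of the proof only requires replacing squares by $p$-th powers of absolute values.

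\begin{thebibliography}{99}
\small

\bibitem{BQ} D.~Bakry and Z.~Qian. Some new results on eigenvectors via dimension, diameter, and Ricci curvature. \emph{Adv. Math.} 155 (2000).

\bibitem{BC} S.~Bianchini and F.~Cavalletti. The Monge problem for distance cost in geodesic spaces. \emph{Comm. Math. Phys.} 318 (2013).

\bibitem{Ca} F.~Cavalletti. Monge problem in metric measure spaces with Riemannian curvature-dimension condition. \emph{Nonlinear Anal.} 99 (2014).

\bibitem{CH} F.~Cavalletti and M.~Huesmann. Existence and uniqueness of optimal transport maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).

\bibitem{CMi} F.~Cavalletti and E.~Milman. The globalization theorem for the Curvature-Dimension condition. \emph{Invent. Math.} 226 (2021).

\bibitem{CM-maps} F.~Cavalletti and A.~Mondino. Optimal maps in essentially non-branching spaces. \emph{Commun. Contemp. Math.} 19 (2017).

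\bibitem{CM-iso} F.~Cavalletti and A.~Mondino. Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds. \emph{Invent. Math.} 208 (2017).

\bibitem{CM-Lap} F.~Cavalletti and A.~Mondino. New formulas for the Laplacian of distance functions and applications. \emph{Anal. PDE} 13 (2020).

\bibitem{CS} F.~Cavalletti and F.~Santarcangelo. Isoperimetric inequality under Measure-Contraction property. \emph{J. Funct. Anal.} 277 (2019).

\bibitem{CC} J.~Cheeger and T.~H.~Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996).

\bibitem{FJ} A.~Figalli and N.~Juillet. Absolute continuity of Wasserstein geodesics in the Heisenberg group. \emph{J. Funct. Anal.} 255 (2008).

\bibitem{Gi} N.~Gigli. Optimal maps in non branching spaces with Ricci curvature bounded from below. \emph{Geom. Funct. Anal.} 22 (2012).

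\bibitem{Gi2} N.~Gigli. On the differential structure of metric measure spaces and applications. \emph{Mem. Amer. Math. Soc.} 236 (2015).

\bibitem{Han} B.-X.~Han. Sharp $p$-Poincar\'e inequalities under measure contraction property. arXiv:1905.11980.

\bibitem{HM} B.-X.~Han and E.~Milman. Sharp Poincar\'e inequalities under Measure Contraction Property. arXiv:1905.05465.

\bibitem{Ju} N.~Juillet. Geometric inequalities and generalized Ricci bounds in the Heisenberg group. \emph{Int. Math. Res. Not.} (2009).

\bibitem{Ke} M.~Kell. Transport maps, non-branching sets of geodesics and measure rigidity. \emph{Adv. Math.} 320 (2017).

\bibitem{Kl} B.~Klartag. Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} 249 (2017).

\bibitem{Mi} E.~Milman. The Quasi Curvature-Dimension Condition with applications to sub-Riemannian manifolds. arXiv:1908.01513.

\bibitem{Oh} S.~Ohta. On the measure contraction property of metric measure spaces. \emph{Comment. Math. Helv.} 82 (2007).

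\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.} 5 (1960).

\bibitem{RS} T.~Rajala and K.-T.~Sturm. Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces. \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{vR} M.-K.~von Renesse. On local Poincar\'e via transportation. \emph{Math. Z.} 259 (2008).

\bibitem{RBI} O.~Roustant, F.~Barthe and B.~Iooss. Poincar\'e inequalities on intervals -- application to sensitivity analysis. \emph{Electron. J. Stat.} 11 (2017).

\bibitem{St} K.-T.~Sturm. On the geometry of metric measure spaces. II. \emph{Acta Math.} 196 (2006).

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
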